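\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bx}{\boldsymbol{x}}

\begin{document}

\title[Long time existence for the inviscid primitive equations]
{A short proof of long time existence for the $3D$ inviscid primitive
equations with well-prepared analytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ghoul, Ibrahim, Lin and Titi proved that an analytic solution of the $3D$
inviscid primitive equations lives for a time of order at least
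$\ln\ln\ln\ln|\Omega_0|$ if the rate of rotation is at least $|\Omega_0|$ and
the initial baroclinic mode is at most $1/|\Omega_0|$ in $H^{3+\delta}$. We give
a short proof of this theorem, including its radius of analyticity. The proof
combines one trilinear estimate with an $L^2$ comparison to a $2D$ Euler flow.
It also yields more: smallness is needed only in $L^2$, the rate of rotation may
be arbitrary, even zero, and one of the four logarithms can be removed.
\end{abstract}

\maketitle

MSC Subject Classifications: 35Q35, 35Q86, 35A10, 76B03.\\

Keywords: inviscid primitive equations; life-span; radius of analyticity;
well-prepared data

\section{Introduction}

The ocean and the atmosphere are thin layers of fluid, and their motion at large
scales is close to hydrostatic balance. Without viscosity and at constant
temperature, this motion is modeled by the inviscid primitive equations (PEs),
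or hydrostatic Euler equations,
\begin{gather}
\partial_t v+v\cdot\nabla v+w\partial_z v+\Omega v^\perp+\nabla p=0,\label{PE1}\\
\partial_z p=0,\qquad \nabla\cdot v+\partial_z w=0.\label{PE2}
\end{gather}
We pose them for $\bx=(\bx',z)\in\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with
\begin{equation}\label{PE3}
v|_{t=0}=v_0,\qquad v\text{ even in }z,\qquad w\text{ odd in }z.
\end{equation}
The unknowns are the horizontal velocity $v=(v_1,v_2)$, the vertical velocity
$w$ and the pressure $p$. The gradient $\nabla$ acts on $\bx'$ only,
$v^\perp=(-v_2,v_1)$, and $\Omega\in\mathbb R$ is the rate of rotation.

The viscous PEs have global strong solutions, by a theorem of Cao and Titi
\cite{CT07}. The inviscid system loses a derivative through $w$. It is ill-posed
in Sobolev spaces (Renardy \cite{R09}, Han-Kwan and Nguyen \cite{HN16}), and its
solutions can blow up (Cao, Ibrahim, Nakanishi and Titi \cite{CINT15}, Wong
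\cite{W15}; see \cite{CIQ26} for a recent description of the singularity).
Ibrahim, Lin and Titi \cite{ILT21} showed that rotation prevents neither
phenomenon. For analytic data, local solutions were constructed by Kukavica,
Temam, Vicol and Ziane \cite{KTVZ11}.

Long time existence was established by Ghoul, Ibrahim, Lin and Titi \cite{GILT}.
Their main result, \cite[Theorem 6.1]{GILT}, concerns ``well-prepared'' data.
These are bounded in an analytic norm, and their baroclinic mode, the deviation
from the vertical average, is at most $1/|\Omega_0|$ in $H^{3+\delta}$. For
$|\Omega|\geq|\Omega_0|$ the life-span is then
$\gtrsim\ln\ln\ln\ln|\Omega_0|$. The proof filters out the fast oscillations,
solves a limit resonant system globally in analytic spaces, and controls the
distance to that system by estimating $71$ nonlinear terms with the help of
seven trilinear lemmas. Lin, Liu and Titi \cite{LLT22} used the same strategy
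for the PEs with vertical viscosity. We know of no other proof.

Here we prove this theorem directly, for every $\Omega\in\mathbb R$. Let $V$ be
the $2D$ Euler flow issued from the vertical average of $v_0$. Since
$\partial_zV=0$, the $L^2$ estimate for $v-V$ loses no derivative. If $\tau(t)$
is the radius of analyticity, this estimate controls the frequencies of $v$
below $1/\tau$. The frequencies above $1/\tau$ are controlled by $\tau$ times
the analytic norm of $v$, and one trilinear estimate shows that this product
does not increase. We never estimate $v-V$ in an analytic norm, and we do not
use the analyticity of $V$. The only outside result required is the classical
$H^3$ theory of the $2D$ Euler equations.

The tools have well-known origins. Energy estimates with the weight
$e^{\tau(t)|\bk|}$ are due to Foias and Temam \cite{FT89}. Our trilinear
estimate adapts to the PEs a commutator estimate of Levermore and Oliver
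\cite{LO97}, in which transport gains a factor $\tau$; other adaptations appear
in \cite{GILT}. Offsetting the growth of an analytic norm by extra powers of
$\tau$ is an idea used by Kukavica and Vicol \cite{KV09} for the Euler
equations. The $L^2$ estimate is the usual weak--strong stability argument
\cite{L96}, which was applied to $3D$ perturbations of $2D$ flows in
\cite{BLNNT}. Comparing the PEs with $V$ comes from \cite[Section 4]{GILT},
where the baroclinic mode is assumed small in an analytic norm.

Section 2 fixes the notation. Section 3 states and proves our theorem and then
deduces \cite[Theorem 6.1]{GILT} in its original form. The trilinear estimate is
proved in the appendix.

\section{Preliminaries}

The letter $C$ denotes absolute constants, whose value may vary. Any dependence
on parameters is shown by subscripts.

\subsection{Functional settings}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
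product of $L^2(\mathbb T^3)$, and
$f=\sum_{\bk\in\mathbb Z^3}\hat f_{\bk}e^{2\pi i\bk\cdot\bx}$ with
$\bk=(\bk',k_3)$. Let $A$ be the Fourier multiplier with symbol $|\bk|$. As in
\cite{GILT}, the space $\mathcal D(e^{\tau A}:H^r)$ is defined by the norm
\[
\|e^{\tau A}f\|_{H^r}^2:=\|f\|^2+\|A^re^{\tau A}f\|^2,\qquad
\|A^re^{\tau A}f\|^2=\sum_{\bk}|\bk|^{2r}e^{2\tau|\bk|}|\hat f_{\bk}|^2 .
\]

\subsection{Projections and reformulation of the problem}
The barotropic and baroclinic modes of $f$ are $\overline f=\int_0^1f\,dz$ and
$\widetilde f=f-\overline f$. They carry the frequencies with $k_3=0$ and
$k_3\neq0$, respectively. The standing assumptions of \cite{GILT} are the
symmetry \eqref{PE3} and the vanishing of the mean of $v$, which the flow
preserves. We build both into the space
\[
\mathcal S:=\Big\{f\in L^2(\mathbb T^3;\mathbb R^2):\ f\text{ is even in }z,\quad
\int_{\mathbb T^3}f\,d\bx=0,\quad \nabla\cdot\overline f=0\Big\}.
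\]
For $f,h,\psi\in\mathcal S\cap H^3$ put
\[
w(f):=-\int_0^z\nabla\cdot f(\bx',\zeta)\,d\zeta,\qquad
B(f,h):=f\cdot\nabla h+w(f)\partial_zh .
\]
The field $(f,w(f))$ is periodic and divergence free, and
$\partial_z\overline h=0$. Hence
\begin{equation}\label{skew}
\langle B(f,h),\psi\rangle=-\langle B(f,\psi),h\rangle,\qquad
B(f,\overline h)=f\cdot\nabla\overline h .
\end{equation}
Since $w(f)$ is odd in $z$, its Fourier coefficients with $k_3=0$ vanish. The
others equal $-\bk'\cdot\hat f_{\bk}/k_3$, so
\begin{equation}\label{w}
|\widehat{w(f)}_{\bk}|\leq|\bk|\,|\hat f_{\bk}|\,\mathbf 1_{k_3\neq0}.
\end{equation}

Let $P_S$ be the orthogonal projection of $L^2$ onto $\mathcal S$. Among even
fields of zero mean, it annihilates exactly the gradients of functions of
$\bx'$. For $v\in\mathcal S$, the field $\overline v^\perp$ is such a gradient,
and $B(v,v)$ is even with zero mean. Thus \eqref{PE1}--\eqref{PE3} is equivalent
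to
\begin{equation}\label{PE}
\partial_tv+P_SB(v,v)+\Omega\widetilde v^\perp=0,\qquad v(0)=v_0\in\mathcal S .
\end{equation}
The two modes of this equation form the system for $(\overline v,\widetilde v)$
studied in \cite{GILT}. By an \emph{analytic solution} on $[0,T]$ we mean a
solution $v\in C([0,T];\mathcal S)$ such that
$\sup_{[0,T]}\|e^{\sigma A}v\|<\infty$ for some $\sigma>0$. By interpolation and
\eqref{PE}, it is $C^1$ in time with values in every Sobolev space.

\subsection{$2D$ Euler equations}
For fields independent of $z$, \eqref{PE} is the $2D$ Euler system. We use the
following classical result (see \cite[Chapter 3]{MB02}).

\begin{proposition}\label{euler}
Let $V_0\in\mathcal S$ be independent of $z$, with $\|A^3V_0\|\leq M$. Then
$\partial_tV+P_SB(V,V)=0$, $V(0)=V_0$, has a solution
$V\in C([0,\infty);\mathcal S\cap H^3)\cap C^1([0,\infty);H^2)$ that is
independent of $z$, and
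\begin{equation}\label{g}
g(t):=1+\|A^3V(t)\|\leq\exp\big(C_Me^{C_Mt}\big).
\end{equation}
\end{proposition}

The bound \eqref{g} is the usual consequence of the $H^3$ energy estimate, the
conservation of the maximum of the vorticity, and the logarithmic inequality of
\cite{BKM}. We also note that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{lip}
\|\nabla V\|_{L^\infty}\leq2\pi\sum_{\bk}|\bk||\hat V_{\bk}|\leq C_0\,g
\end{equation}
for an absolute constant $C_0$.

\section{Long time existence of solutions}

\begin{theorem}\label{main}
Let $\Omega\in\mathbb R$, $\tau_0>0$, $M\geq0$ and $0<\epsilon<1$. Let
$v_0\in\mathcal S$ satisfy
\[
\|A^{9/2}e^{\tau_0A}v_0\|\leq M,\qquad \|\widetilde v_0\|\leq\epsilon ,
\]
and let $V$ and $g$ be given by Proposition \ref{euler} with
$V_0=\overline v_0$. Put $\lambda=C_*(1+\tau_0)(1+\tau_0^{-7/2}+\tau_0M)$, where
$C_*\geq1$ is a sufficiently large absolute constant, and define $\tau$ and $T$
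by
\begin{equation}\label{tau}
\tau(t)=\tau_0\exp\Big(-\lambda\int_0^tg(t')\,dt'\Big),\qquad
\tau(T)=\epsilon^{1/4}\tau_0 .
\end{equation}
Then \eqref{PE} has a unique analytic solution on $[0,T]$. For all $s\geq1$ and
$t\in[0,T]$,
\begin{equation}\label{bound}
\|A^se^{\tau(t)A}v(t)\|\leq\Big(\frac{\tau_0}{\tau(t)}\Big)^{C_s}
\|A^se^{\tau_0A}v_0\| .
\end{equation}
\end{theorem}

The time $T$ is determined by $4\lambda\int_0^Tg=\ln(1/\epsilon)$. Hence
\eqref{g} gives $T\gtrsim\ln\ln\ln(1/\epsilon)$ as $\epsilon\to0$, with
constants depending only on $M$ and $\tau_0$. The choice $\epsilon=1/|\Omega_0|$
gives the main theorem of \cite{GILT}, as follows.

\begin{corollary}[{\cite[Theorem 6.1]{GILT}}]\label{cor}
Let $r>\frac52$, $\tau_0>0$, $M\geq0$ and $\delta>0$. There is a constant
$D=D(M,\tau_0)>1$ for which the following holds with
\[
C_{\tau_0}=1+16\tau_0^{-2},\qquad
\widetilde K_0(t)=e^{D^{\exp(2t)}},\qquad
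\widetilde K(t)=e^{(2D)^{\exp(2t)}}.
\]
Let $|\Omega_0|\geq C_{\tau_0}e^{\widetilde K(1)}$, and define $\mathcal T\geq1$
by $C_{\tau_0}e^{\widetilde K(\mathcal T)}=|\Omega_0|$, so that
$\mathcal T\gtrsim\ln\ln\ln\ln|\Omega_0|$. Let $v_0\in\mathcal S$ satisfy
\[
\|e^{\tau_0A}\overline v_0\|_{H^{r+3}}+\|e^{\tau_0A}\widetilde v_0\|_{H^{r+2}}\leq M,
\qquad \|\widetilde v_0\|_{H^{3+\delta}}\leq\frac1{|\Omega_0|}.
\]
Then for every $\Omega\in\mathbb R$, in particular for $|\Omega|\geq|\Omega_0|$,
equation \eqref{PE} has a unique analytic solution on $[0,\mathcal T]$, and
$\overline v,\widetilde v\in
L^\infty\big(0,\mathcal T;\mathcal S\cap\mathcal D(e^{\rho(t)A}:H^r)\big)$, where
\begin{equation}\label{rho}
\rho(t)=\bigg(\tau_0-\int_0^t\frac{e^{\widetilde K_0(t')}\,dt'}
{\sqrt{|\Omega_0|-e^{\widetilde K_0(t')}}}
-\int_0^t\frac{e^{\widetilde K_0(t')}}{|\Omega_0|}\,dt'\bigg)
e^{-\int_0^t\widetilde K_0(t')\,dt'}>0 .
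\end{equation}
\end{corollary}

We construct the solution on all of $[0,T]$ at once by Galerkin's method, so no
local theory is needed. Let $\mathcal S_N$ consist of the fields in $\mathcal S$
with frequencies $|\bk|\leq N$. Let $P_N$ be the orthogonal projection of $L^2$
onto $\mathcal S_N$; on $\mathcal S$ it is the Fourier truncation. Let
$u=u_N(t)\in\mathcal S_N$ solve
\begin{equation}\label{galerkin}
\partial_tu+P_NB(u,u)+\Omega\widetilde u^\perp=0,\qquad u(0)=P_Nv_0 .
\end{equation}
The Coriolis term drops out of every energy estimate below, because
$\langle\widetilde f^\perp,f\rangle=\langle\widetilde f^\perp,\widetilde f\rangle=0$
and $f\mapsto\widetilde f^\perp$ commutes with $A$. In particular, by
\eqref{skew}, the ordinary differential equation \eqref{galerkin} conserves
$\|u\|$, and $u$ exists for all time.

\subsection{Comparison with the $2D$ Euler flow}

\begin{lemma}\label{L2}
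For all large $N$, the difference $\phi=u-V$ satisfies
$\|\phi\|\leq2(\tau/\tau_0)^{7/2}$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $R=V-P_NV$. We have $\widetilde u=\widetilde\phi$, $P_N\phi=\phi+R$ and
$B(u,u)-B(V,V)=B(u,\phi)+B(\phi,V)$. Since $V$ and $R$ do not depend on $z$,
\eqref{skew} and \eqref{lip} give
\begin{align*}
\frac12\frac d{dt}\|\phi\|^2
&=-\langle B(u,\phi)+B(\phi,V),\phi\rangle-\langle B(u,u),R\rangle\\
&=-\langle\phi\cdot\nabla V,\phi\rangle+\langle u\cdot\nabla R,u\rangle
\leq C_0\,g\|\phi\|^2+\|\nabla R\|_{L^\infty}\|v_0\|^2 .
\end{align*}
As $N\to\infty$, we have $\|\nabla R\|_{L^\infty}\leq CN^{-1}\|A^3V\|\to0$
uniformly on $[0,T]$, and $\|\phi(0)\|\to\|\widetilde v_0\|\leq\epsilon$. For
large $N$, Gr\"onwall's inequality therefore yields
\[
\|\phi(t)\|\leq2\epsilon\exp\Big(C_0\int_0^tg\Big)
=2\epsilon\Big(\frac{\tau_0}{\tau(t)}\Big)^{C_0/\lambda},\qquad t\in[0,T].
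\]
Take $C_*\geq2C_0$, so that $C_0/\lambda\leq\frac12$. The claim follows because
$\epsilon\leq(\tau/\tau_0)^4$ on $[0,T]$.
\end{proof}

\subsection{Energy estimates}
Fix $N$ as in Lemma \ref{L2}. For $t\in[0,T]$ set
\[
X_s=\|A^se^{\tau A}u\|,\qquad Z=\tau X_{9/2},
\]
and
\begin{equation}\label{L}
L=\sum_{\bk}|\bk|(1+\tau|\bk|)e^{\tau|\bk|}\,b_{\bk},\qquad
b_{\bk}=\big(1+\tau^{-1}\mathbf 1_{k_3\neq0}\big)|\hat u_{\bk}| .
\end{equation}
We test \eqref{galerkin} with $A^{2s}e^{2\tau A}u\in\mathcal S_N$. Using
$\dot\tau=-\lambda g\tau$ and Lemma \ref{trilinear}, we get
\begin{align*}
\frac12\frac d{dt}X_s^2
&=\dot\tau X_{s+1/2}^2-\langle B(u,u),A^{2s}e^{2\tau A}u\rangle\\
&\leq(16\pi L-\lambda g)\,\tau X_{s+1/2}^2+8\pi c_sLX_s^2 ,
\end{align*}
where $c_s=s(1+2^s)\geq2$. Suppose that, at some time,
\begin{equation}\label{condition}
8\pi c_{9/2}L\leq\lambda g .
\end{equation}
At that time the first term on the right is nonpositive, and the second is at
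most $-(c_s/c_{9/2})(\dot\tau/\tau)X_s^2$. Thus \eqref{condition} implies
\begin{equation}\label{monotone}
\frac d{dt}\big(\tau^{c_s/c_{9/2}}X_s\big)^2\leq0\quad\text{for all }s\geq1,
\qquad\text{and in particular}\quad\frac d{dt}Z^2\leq0 .
\end{equation}

To verify \eqref{condition}, we split the sum $L$ at $|\bk|=1/\tau$. Since
$\hat V_{\bk}=0$ for $k_3\neq0$, we have
$b_{\bk}\leq|\hat V_{\bk}|+(1+\tau^{-1})|\hat\phi_{\bk}|$. We use this for the
low frequencies, and $b_{\bk}\leq(1+\tau^{-1})|\hat u_{\bk}|$ for the high ones:
\[
L\leq2e\sum_{\bk}|\bk||\hat V_{\bk}|
+2e\,\frac{1+\tau}{\tau}\sum_{|\bk|\leq1/\tau}|\bk||\hat\phi_{\bk}|
+2(1+\tau)\sum_{|\bk|>1/\tau}|\bk|^2e^{\tau|\bk|}|\hat u_{\bk}| .
\]
For every $\tau>0$ one has $\sum_{|\bk|\leq1/\tau}|\bk|^2\leq C\tau^{-5}$ and
$\sum_{|\bk|>1/\tau}|\bk|^{-5}\leq C\tau^2$. So the Cauchy--Schwarz inequality,
\eqref{lip}, Lemma \ref{L2} and $g\geq1$ give
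\[
L\leq Cg+C(1+\tau)\big(\tau^{-7/2}\|\phi\|+\tau X_{9/2}\big)
\leq C(1+\tau_0)\big(1+\tau_0^{-7/2}+Z\big)g .
\]
Comparing with the definition of $\lambda$, we fix $C_*$ so large that
\eqref{condition} holds whenever $Z\leq\tau_0M+1$.

Now $Z(0)\leq\tau_0M$, and by \eqref{monotone} the continuous function $Z$ is
nonincreasing until it first reaches $\tau_0M+1$. Hence it never reaches this
value, and \eqref{condition} and \eqref{monotone} hold on all of $[0,T]$.
Integrating \eqref{monotone}, we find that $u_N$ satisfies \eqref{bound} with
$C_s=c_s/c_{9/2}$.

\subsection{Proof of Theorem \ref{main}}
\emph{Existence.} The case $s=\frac92$ gives
$\|e^{\tau(T)A}u_N\|\leq M\epsilon^{-1/4}$ on $[0,T]$. Together with
\eqref{galerkin}, this bounds $u_N$ in $C^1([0,T];H^4)$ uniformly in $N$, for
fixed $\Omega$. By the Arzel\`a--Ascoli theorem, a subsequence converges in
$C([0,T];H^3)$ to some $v$. Then $B(u_N,u_N)\to B(v,v)$ in $C([0,T];L^2)$, while
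$P_N\to P_S$ strongly. Passing to the limit in the time integral of
\eqref{galerkin}, we see that $v$ solves \eqref{PE}. Fatou's lemma gives
\eqref{bound}, so $v$ is an analytic solution.

\emph{Uniqueness.} Let $v$ and $v'$ be analytic solutions with the same datum,
let $\sigma>0$ be a radius admissible for both, and put $h=v'-v$. Below, $K$
denotes positive constants that depend only on $v$, $v'$ and $\sigma$. By
\eqref{skew} and \eqref{w},
\[
\frac d{dt}\|h\|^2=-2\langle B(h,v),h\rangle\leq K\|Ah\|\|h\| .
\]
Splitting the frequencies at any $n\geq1$ gives
$\|Ah\|\leq n\|h\|+Ke^{-\sigma n/2}$. Hence
$\frac d{dt}\|h\|^2\leq Kn\|h\|^2+Ke^{-\sigma n}$. If $h(t_0)=0$, it follows that
$\|h(t)\|^2\leq e^{n(K(t-t_0)-\sigma)}$ for $t\geq t_0$. Letting $n\to\infty$,
we get $h(t)=0$ for $0\leq t-t_0\leq\sigma/(2K)$. Finitely many such steps cover
$[0,T]$. \qed

\subsection{Proof of Corollary \ref{cor}}
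Since $r+2>\frac92$, Theorem \ref{main} applies with $\epsilon=1/|\Omega_0|$,
and we only have to compare constants. Let
$D=\max\{e,\,e^{C_M},\,C_M+\ln\lambda\}$, with $C_M$ as in \eqref{g}. Then
$\ln(\lambda g(t))\leq D^{1+t}\leq D^{\exp(2t)}$, and
$\widetilde K_0(t)\geq\exp(e^{1+t})\geq4(1+t)$. Therefore
\[
\lambda g\leq\widetilde K_0,\qquad
\widetilde K\geq\widetilde K_0^2\geq4(1+t)\widetilde K_0 .
\]
It follows that
\[
4\lambda\int_0^{\mathcal T}g\leq4\mathcal T\widetilde K_0(\mathcal T)
\leq\widetilde K(\mathcal T)\leq\ln|\Omega_0| ,
\]
that is, $\mathcal T\leq T$.

Next, let $E=e^{\widetilde K_0(\mathcal T)}$. Then $E\geq\mathcal T$ and
$|\Omega_0|\geq C_{\tau_0}E^4$, so $|\Omega_0|-E\geq16\tau_0^{-2}E^4$. On
$[0,\mathcal T]$, both integrands inside the parentheses in \eqref{rho} are at
most $E/\sqrt{|\Omega_0|-E}\leq\tau_0/(4E)$. Each of the two integrals is thus
at most $\tau_0/4$, and
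\[
0<\rho(t)\leq\tau_0e^{-\int_0^t\widetilde K_0}\leq\tau(t),\qquad t\in[0,\mathcal T].
\]
Since $v$ has zero mean, \eqref{bound} with $s=r$ now bounds
$\|e^{\rho(t)A}v(t)\|_{H^r}$ on $[0,\mathcal T]$, and the same bound holds for
$\overline v$ and $\widetilde v$. The uniqueness argument above applies on any
time interval. In particular, $v$ agrees with the local solution of
\cite[Theorem 3.1]{GILT} wherever both are defined. \qed

\subsection{Remarks and discussions}

\begin{remark}
In \cite[Section 6.5]{GILT}, the long life-span of well-prepared solutions is
attributed to fast rotation. Theorem \ref{main} shows that the smallness of
$\widetilde v_0$ alone accounts for it. One could anticipate this from the
inequality $\|e^{\tau_0A/2}f\|^2\leq\|f\|\|e^{\tau_0A}f\|$. It shows that a
well-prepared baroclinic mode is small in an analytic norm of smaller radius, so
that \cite[Theorem 4.3]{GILT} applies. That route gives up part of the radius at
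$t=0$, whereas $\rho(0)=\tau_0$, and it relies on the analytic stability theory
of \cite{GILT}. We have not used it.
\end{remark}

\begin{remark}
Two of our three logarithms come from \eqref{g}. If $V$ stays bounded in $H^3$,
for example if $\overline v_0$ is a steady Euler flow, then \eqref{tau} gives
$T\gtrsim\ln(1/\epsilon)$. For bounded Euler flows, the life-span obtained in
\cite[Section 6.5]{GILT} is $\gtrsim\ln\ln|\Omega_0|$.
\end{remark}

\begin{remark}
Our argument does not see the oscillations caused by rotation. It does not
address the separate statement \cite[Theorem 6.3]{GILT} on approximation by the
limit resonant system. Nor does it decide whether rotation prolongs the
life-span when $\widetilde v_0$ is of order one in $L^2$.
\end{remark}

\appendix

\section{Estimate of the nonlinear term}

The horizontal part of the nonlinearity gains a factor $\tau$ from a commutator.
The vertical part involves only baroclinic modes, and we estimate it crudely.
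This is the reason for the factor $\tau^{-1}$ in \eqref{L}.

\begin{lemma}\label{trilinear}
Let $u\in\mathcal S_N$, $\tau>0$ and $s\geq1$. With $L$ as in \eqref{L} and
$c_s=s(1+2^s)$,
\[
\big|\langle B(u,u),A^{2s}e^{2\tau A}u\rangle\big|
\leq8\pi L\Big(c_s\|A^se^{\tau A}u\|^2+2\tau\|A^{s+\frac12}e^{\tau A}u\|^2\Big).
\]
\end{lemma}

\begin{proof}
Write $U=(u,w(u))$, $m_{\bk}=|\bk|^se^{\tau|\bk|}$, $a_{\bk}=|\hat u_{\bk}|$ and
$\widetilde a_{\bk}=a_{\bk}\mathbf 1_{k_3\neq0}$, so that
$b_{\bk}=a_{\bk}+\tau^{-1}\widetilde a_{\bk}$. Dot products of complex vectors
are taken without conjugation. The inner product in the statement equals
$2\pi i\,I$, where
\[
I=\sum_{\bj+\bk+\bl=0}(\hat U_{\bj}\cdot\bk)(\hat u_{\bk}\cdot\hat u_{\bl})\,m_{\bl}^2 .
\]
Only nonzero frequencies contribute, since $U$ has zero mean. Since $U$ is
divergence free, $\hat U_{\bj}\cdot\bk=-\hat U_{\bj}\cdot\bl$. Pairing
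$(\bj,\bk,\bl)$ with $(\bj,\bl,\bk)$, we see that the terms with $|\bk|=|\bl|$
cancel and that
\begin{equation}\label{sym}
I=\sum_{\substack{\bj+\bk+\bl=0\\|\bk|<|\bl|}}
(\hat U_{\bj}\cdot\bk)(\hat u_{\bk}\cdot\hat u_{\bl})\,(m_{\bl}^2-m_{\bk}^2).
\end{equation}

Fix a triple in this sum. Let $(\bp,\bq)=(\bj,\bk)$ if $|\bj|\leq|\bk|$, and
$(\bp,\bq)=(\bk,\bj)$ otherwise. Then $|\bp|\leq|\bq|\leq2|\bl|$ and
$|\bl|\leq|\bp|+|\bq|$. We claim that
\begin{equation}\label{comm}
0\leq|\bk|\big(1-m_{\bk}^2/m_{\bl}^2\big)\leq2|\bp|(s+\tau|\bq|).
\end{equation}
This is clear if $(\bp,\bq)=(\bk,\bj)$. In the other case it follows from
\[
1-\frac{m_{\bk}^2}{m_{\bl}^2}\leq2\ln\frac{m_{\bl}}{m_{\bk}}
\leq2\Big(\frac s{|\bk|}+\tau\Big)(|\bl|-|\bk|)
\leq2\Big(\frac s{|\bk|}+\tau\Big)|\bj| .
\]
By \eqref{w} and $|k_3|a_{\bk}\leq|\bk|\widetilde a_{\bk}$, we also have
\[
|\hat U_{\bj}\cdot\bk|\,a_{\bk}
\leq|\bk|a_{\bj}a_{\bk}+|\bj||\bk|\widetilde a_{\bj}\widetilde a_{\bk}
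\leq|\bk|a_{\bp}a_{\bq}+|\bp||\bq|\widetilde a_{\bp}a_{\bq}.
\]
We use \eqref{comm} with the first term on the right, and
$m_{\bl}^2-m_{\bk}^2\leq m_{\bl}^2$ with the second. The summand in \eqref{sym}
is then bounded in modulus by
\begin{equation}\label{summand}
2|\bp|\,b_{\bp}\,(s+\tau|\bq|)\,a_{\bq}a_{\bl}\,m_{\bl}^2 .
\end{equation}

It remains to replace one factor $m_{\bl}$ by $m_{\bq}$. By convexity,
$(1+x)^s\leq1+2^sx$ for $0\leq x\leq1$, so
$m_{\bl}\leq(1+2^s|\bp|/|\bq|)e^{\tau|\bp|}m_{\bq}$. Moreover,
\[
(s+\tau|\bq|)\Big(1+2^s\frac{|\bp|}{|\bq|}\Big)
\leq c_s+c_s\tau|\bp|+\tau|\bq|
\leq(1+\tau|\bp|)\big(c_s+2\tau|\bq|^{\frac12}|\bl|^{\frac12}\big).
\]
We insert these bounds into \eqref{summand}. Each $(\bp,\bq,\bl)$ comes from at
most two triples $(\bj,\bk,\bl)$, and therefore
\[
|I|\leq4\sum_{\bp}|\bp|(1+\tau|\bp|)e^{\tau|\bp|}b_{\bp}
\sum_{\bq+\bl=-\bp}\big(c_s+2\tau|\bq|^{\frac12}|\bl|^{\frac12}\big)\,
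m_{\bq}a_{\bq}\,m_{\bl}a_{\bl}.
\]
By the Cauchy--Schwarz inequality, the inner sum is at most
$c_s\|A^se^{\tau A}u\|^2+2\tau\|A^{s+\frac12}e^{\tau A}u\|^2$. The remaining sum
over $\bp$ is $L$.
\end{proof}

\end{document}
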